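# Minimal fibrations of diagrams over arbitrary index categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Broto, Flores and Giraldo constructed minimal models for fibrations of $\mathcal C$-diagrams of simplicial sets when $\mathcal C$ is an artinian EI-category. We determine exactly the categories for which their theorem holds. We also show that minimal models in the intrinsic sense (every self weak equivalence is an isomorphism) always exist in the projective model structure if and only if $\mathcal C$ is perfect. In the injective model structure they exist for every small category. As a consequence, the Barratt–Gugenheim–Moore reduction of fibrations to fibre bundles holds for diagrams of any shape.

## 1. Introduction

Let $\mathcal C$ be a small category and $\mathbf S^{\mathcal C}$ the category of functors from $\mathcal C$ to simplicial sets, called *diagrams*. It has two standard simplicial model structures with objectwise weak equivalences [Hi, Ja].

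* In the *projective* structure the fibrations are the objectwise Kan fibrations, and the cofibrant objects are the retracts of free diagrams. A diagram is *free* if it has a *basis*: a set $\Sigma$ of simplices, closed under degeneracies, such that every simplex is $f\sigma$ for a unique $\sigma\in\Sigma$ and a unique morphism $f$ of $\mathcal C$.
* In the *injective* structure the cofibrations are the monomorphisms. Every injective fibration is a projective fibration.

For a projective fibration $p:X\to B$ and simplices $x,y$ of $X(c)$, write $x\simeq_p y$ if they are fibrewise homotopic relative to the boundary. For arbitrary simplices of $X$, write $x\preceq y$ if $fx\simeq_p y$ for some morphism $f$. There are two notions of minimality.

* A projective fibration $p:X\to B$ is **BFG-minimal** [BFG] if $X$ has a basis $\Sigma$ such that $\sigma\preceq\tau$ implies $\sigma=\tau$ for $\sigma,\tau\in\Sigma$.
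* In any model category, a fibration $p:X\to B$ with $X$ cofibrant is **minimal** if every weak equivalence $X\to X$ over $B$ is an isomorphism. This is the definition used in [MN]; see also [CGL].

An object $X$ is minimal if $X\to *$ is. A *fibrewise deformation retract* of $X\to B$ consists of maps $i:M\to X$ and $r:X\to M$ over $B$ such that $ri=1$ and $ir$ is homotopic to $1$ over $B$. It is *strong* if the homotopy can be chosen constant on $M$.

### Previously known results

The case $\mathcal C=*$ is classical [BGM]. Call $\mathcal C$ *artinian EI* if all endomorphisms are invertible and the preorder on objects defined by the morphisms has no infinite strictly descending chain. Equivalently, in every sequence

$$c_0\xleftarrow{f_1}c_1\xleftarrow{f_2}c_2\xleftarrow{f_3}\cdots \tag{1}$$

all but finitely many $f_i$ are invertible. For such $\mathcal C$, Broto, Flores and Giraldo proved the following.

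* Every projective fibration with free total diagram has a BFG-minimal strong fibrewise deformation retract [BFG, Theorem A].
* BFG-minimal fibrations are minimal [BFG, Proposition 3.10].
* Fibrations over a constant connected base reduce to fibre bundles, and can be classified in this way [BFG, Theorem C].

They also gave a non-artinian poset for which their Theorem A fails.

Cisinski [Ci] constructed minimal fibrations for model structures on presheaves over an Eilenberg–Zilber Reedy category whose cofibrations are the monomorphisms. Moerdijk and Nuiten [MN] extended this to generalised Eilenberg–Zilber categories and normal monomorphisms. These results apply to $\mathbf S^{\mathcal C}$ when $\mathcal C^{\rm op}$ is a category of that kind.

To my knowledge these are the most general existence theorems for diagrams of simplicial sets. Their hypotheses are restrictive. For example, a monoid that is not a group is neither EI nor generalised Reedy.

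### New results

A *$\mathcal C$-set* is a functor $\mathcal C\to\mathbf{Set}$, which we also regard as a discrete diagram. An element $x$ generates a *cyclic* subobject $\langle x\rangle=\{fx\}$. A morphism $u$ with target $c$ generates a *principal sieve* $u\mathcal C=\{uv\}$ on $c$. Consider three conditions.

* **(A)** Every $\mathcal C$-set satisfies the ascending chain condition on cyclic subobjects.
* **(D)** The principal sieves on each object satisfy the descending chain condition.
* **(R)** If $fg$ is an identity morphism, then $f$ and $g$ are invertible.

Lemma 2.1 restates (A) in terms of $\mathcal C$ alone. Conditions (A) and (D) come from the work of Isbell and Fountain on projective covers [Is, Fo]. Following them, we call $\mathcal C$ *perfect* if it satisfies both.

**Theorem 1.** *The following are equivalent.*

1. *Every projective fibration $X\to B$ with $X$ free has a BFG-minimal strong fibrewise deformation retract.*
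2. *The same holds for $B=*$.*
3. *$\mathcal C$ satisfies (A) and (R).*

**Theorem 2.** *For the projective model structure, the following are equivalent.*

1. *Every fibration $X\to B$ with $X$ cofibrant has a minimal fibrewise deformation retract.*
2. *Every $\mathcal C$-set is weakly equivalent to a minimal diagram.*
3. *$\mathcal C$ satisfies (A) and (D).*
4. *Cofibrant diagrams are closed under filtered colimits.*

**Theorem 3.** *Let $\mathcal C$ be any small category. Every injective fibration has a strong fibrewise deformation retract that is a minimal injective fibration. Every map $X\to B$ admits a weak equivalence over $B$ to a minimal injective fibration, and the latter is unique up to isomorphism over $B$.*

Now let $B$ be a simplicial set, regarded as a constant diagram. A *fibre bundle with fibre $M$* is a map of diagrams $E\to B$ whose pullback along each simplex $\Delta^n\to B$ is isomorphic over $\Delta^n$ to $\Delta^n\times M$.

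Let $\operatorname{aut}(M)$ be the simplicial group whose $n$-simplices are the automorphisms of $\Delta^n\times M$ over $\Delta^n$. For $M$ cofibrant and fibrant, let $\operatorname{haut}(M)\subseteq\operatorname{map}(M,M)$ be the union of the components of the weak equivalences. This is the space of homotopy automorphisms of $M$.

**Theorem 4.** *Let $\mathcal C$ be any small category and $B$ a simplicial set. Use the injective model structure.*

* *(a) Minimal fibrations over $B$ are stable under pullback along maps of simplicial sets $K\to B$.*
* *(b) If $B$ is connected, a map $X\to B$ is a minimal fibration if and only if it is a fibre bundle with minimal fibre.*
* *(c) If $M$ is minimal, then $\operatorname{aut}(M)=\operatorname{haut}(M)$.*
* *(d) Let $B$ be connected, let $F$ be any diagram, and let $M$ be its minimal model. Every objectwise Kan fibration over $B$ with fibres weakly equivalent to $F$ is weakly equivalent over $B$ to a fibre bundle with fibre $M$, unique up to isomorphism. The weak equivalence classes of such fibrations correspond bijectively to $[B,\overline W\operatorname{aut}(M)]$.*

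Thus Theorem 1 is the best possible form of [BFG, Theorem A]. Theorems 3 and 4 remove all hypotheses on $\mathcal C$ by changing the model structure, and Theorem 2 shows that such a change is necessary. Classification of fibrations by spaces of homotopy automorphisms is known in great generality [BC]. What is new in Theorem 4 is the strict reduction to fibre bundles, unique up to isomorphism, for every $\mathcal C$.

The existence statements in Theorems 2 and 3 follow from a result about general model categories, Theorem 4.2, whose proof uses no skeletal filtration. We also show that the artinian EI-categories are exactly those for which both kinds of minimality can always be achieved at once (Corollary 5.4).

## 2. Preliminaries and examples

Write $h^c=\mathcal C(c,-)$. A $\mathcal C$-set is *free* if it is a coproduct of representables, and *projective* if it is a retract of a free one.

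To a sequence (1) attach the $\mathcal C$-set

$$L=\operatorname{colim}\,(h^{c_0}\to h^{c_1}\to\cdots),\tag{2}$$

with structure maps $\iota_i:h^{c_i}\to L$. Put $a_i=\iota_i(1_{c_i})$. Then $a_{i-1}=f_ia_i$, and $L$ is the increasing union of the $\langle a_i\rangle$.

**Lemma 2.1** (cf. [Is]). *Condition (A) holds if and only if, for every sequence (1), there are $i<j$ and a morphism $g$ with $gf_if_{i+1}\cdots f_j=f_{i+1}\cdots f_j$.*

*Proof.* An ascending chain of cyclic subobjects $\langle x_i\rangle$ gives a sequence (1) with $x_{i-1}=f_ix_i$. Applying the stated equation to $x_j$ gives $gx_{i-1}=x_i$, so the chain is not strictly ascending.

Conversely, (A) applied to $L$ gives $ga_{i-1}=a_i$ for some $i$ and $g$. This equality already holds in some $h^{c_j}$ with $j>i$, where it is the stated equation. ∎

**Examples.**

1. Artinian EI-categories satisfy (A), (D) and (R).
2. Every finite category satisfies (A) and (D), since cyclic $\mathcal C$-sets have bounded size and there are finitely many sieves. Finite monoids also satisfy (R). A finite category in which some split epimorphism is not invertible satisfies the conditions of Theorem 2 but not those of Theorem 1.
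3. The multiplicative monoid of $n\times n$ matrices over any field satisfies all three conditions. Conditions (D) and (R) follow from ranks. For (A), the numbers $\min_j\operatorname{rk}(f_i\cdots f_j)$ are bounded and nondecreasing in $i$. Hence, for some $i<j$, the matrices $f_i\cdots f_j$ and $f_{i+1}\cdots f_j$ have the same kernel, and Lemma 2.1 applies.
4. The monoid $(\mathbb N,\max)$ satisfies (R). It satisfies (A), because every sequence has some $f_i\le f_{i+1}$. It fails (D). So it satisfies the conditions of Theorem 1 but not those of Theorem 2.
5. The monoid $(\mathbb N,+)$ and the posets $\mathbb Z$ and $\mathbb R$ fail (A). Theorems 3 and 4 still apply to them.

We use standard facts about model categories and simplicial sets [Hi, GJ], including the following two.

* **(S1)** Two degenerate simplices with the same faces are equal [Ma, Lemma 9.3].
* **(S2)** Base change preserves weak equivalences between Kan fibrations. The pullback of a weak equivalence along a Kan fibration is a weak equivalence.

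**Lemma 2.2.** *Let $X$ be free with basis $\Sigma$.*

* *(a) If $s_iw\in\Sigma$, then $w\in\Sigma$.*
* *(b) If $fx$ lies in the image of $s_i$, then so does $x$.*

*Proof.* Write $w=k\tau$ with $\tau\in\Sigma$. Then $s_iw=k(s_i\tau)$ with $s_i\tau\in\Sigma$. If $s_iw\in\Sigma$, uniqueness forces $k=1$, which proves (a). If $fx=s_iw$ and $x=l\sigma$ with $\sigma\in\Sigma$, uniqueness gives $\sigma=s_i\tau$. Hence $x=s_i(l\tau)$. ∎

## 3. Proof of Theorem 1

The implication (1)⇒(2) is trivial.

### (3)⇒(1)

Let $p:X\to B$ be a projective fibration, let $\Sigma$ be a basis of $X$, and let $\Sigma_n$ be its set of $n$-simplices. We choose subsets $T_n\subseteq\Sigma_n$ inductively, and let $M_n\subseteq X_n$ be the $\mathcal C$-set generated by $T_n$. For any such choice, freeness gives

$$fx\in M_n\ \Longrightarrow\ x\in M_n.\tag{3}$$

**Choice of $T_n$.** Put $Z_0=X_0$. For $n>0$, let $Z_n\subseteq X_n$ consist of the simplices all of whose faces lie in $M_{n-1}$. By (3), the $\mathcal C$-set $Z_n$ is generated by $\Sigma_n\cap Z_n$. Let $\bar Z_n$ be the $\mathcal C$-set $Z_n/{\simeq_p}$, and let $U_n$ be the set of degenerate elements of $\Sigma_n\cap Z_n$. We make three observations.

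*Every maximal cyclic subobject of $\bar Z_n$ equals $\langle\bar\sigma\rangle$ for some $\sigma\in\Sigma_n\cap Z_n$.* Indeed, it is contained in one of these.

*If $\sigma\in U_n$, then $\langle\bar\sigma\rangle$ is a maximal cyclic subobject.* Write $\sigma=s_iw$, so that $w\in\Sigma$ by Lemma 2.2. Suppose that $fz\simeq_p\sigma$ with $z\in Z_n$. Then $fd_iz=w$. Write $d_iz=g\tau$ with $\tau\in\Sigma$. From $fg\tau=w$ we get $fg=1$. By (R), $f$ is invertible, so $\langle\bar z\rangle=\langle\bar\sigma\rangle$.

*Distinct elements of $U_n$ generate distinct subobjects of $\bar Z_n$.* If $f\sigma\simeq_p\tau$ with $\sigma,\tau\in U_n$, then $f\sigma=\tau$ by (S1). Hence $\sigma=\tau$.

We may therefore choose $T_n$ with $U_n\subseteq T_n\subseteq\Sigma_n\cap Z_n$ such that $\sigma\mapsto\langle\bar\sigma\rangle$ is a bijection from $T_n$ to the set of maximal cyclic subobjects of $\bar Z_n$.

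**The $M_n$ form a free subdiagram $M$.** They are closed under faces because $M_n\subseteq Z_n$. We show by induction that $s_iT_{n-1}\subseteq T_n$. For $w\in T_{n-1}$, each face of $s_iw$ is either $w$ or a degeneracy of a face of $w$, so it lies in $M_{n-1}$. Thus $s_iw\in U_n\subseteq T_n$. It follows that $M$ is a subdiagram with basis $T=\bigcup T_n$.

By (A), every element of $\bar Z_n$ lies in a maximal cyclic subobject. Therefore:

$$\text{every simplex of $X$ whose faces lie in $M$ is $\simeq_p$ to a simplex of $M$.}\tag{4}$$

**The deformation.** We construct a homotopy $H:X\times\Delta^1\to X$ over $B$, constant on $M$, from the identity to a map into $M$. We do so by induction over the subdiagrams $M\cup\operatorname{sk}_nX$.

By (3) and Lemma 2.2(b), $M\cup\operatorname{sk}_nX$ is obtained from $M\cup\operatorname{sk}_{n-1}X$ by attaching cells $h^c\times\Delta^n$ along $h^c\times\partial\Delta^n$. There is one cell for each nondegenerate $\sigma\in\Sigma_n\setminus T_n$, where $c$ is the object with $\sigma\in X(c)$. By adjunction, extending $H$ over this cell is a path lifting problem for the Kan fibration

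$$X(c)^{\Delta^n}\longrightarrow X(c)^{\partial\Delta^n}\times_{B(c)^{\partial\Delta^n}}B(c)^{\Delta^n}.$$

The homotopy already defined on $\partial\sigma$ and the constant homotopy of $p\sigma$ give an edge $\gamma$ of the base. Lift $\gamma$ to an edge from $\sigma$ to some $z$. The faces of $z$ lie in $M$, so (4) gives an edge in the fibre from $z$ to a simplex $m$ of $M$. Fill the resulting inner horn over $s_1\gamma$. Its remaining edge is a lift of $\gamma$ from $\sigma$ to $m$, and we use it to extend $H$.

Thus $M$ is a strong fibrewise deformation retract of $X$. In particular $M\to B$ is a retract of $p$, hence a fibration.

Finally, suppose that $\sigma\preceq\tau$ in $M$, with $\sigma,\tau\in T_n$. Then $\langle\bar\tau\rangle\subseteq\langle\bar\sigma\rangle$. Maximality gives equality, so $\sigma=\tau$. Hence $M\to B$ is BFG-minimal.

### (2)⇒(A)

Suppose that a $\mathcal C$-set $S$ is the union of a strictly ascending chain $\langle x_0\rangle\subsetneq\langle x_1\rangle\subsetneq\cdots$. The small object argument gives a projective trivial fibration $X\to S$ with $X$ free. Since $S$ is discrete, $X$ is fibrant. By (2) there is a BFG-minimal diagram $M$, with basis $\Sigma$, such that $\pi_0M\cong S$.

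Pick $\sigma\in\Sigma_0$. Its class $[\sigma]$ lies in some $\langle x_i\rangle$. Also $x_{i+1}\in\langle[\tau]\rangle$ for some $\tau\in\Sigma_0$. Then $\tau\preceq\sigma$, so $\tau=\sigma$. This gives $x_{i+1}\in\langle x_i\rangle$, a contradiction.

### (2)⇒(R)

Suppose that $g:a\to b$ and $f:b\to a$ satisfy $fg=1_a$, and that $f$ is not invertible. Then $1_b$ does not lie in $\langle f\rangle\subseteq h^b$. Consider the diagram of abelian groups

$$G=\mathbb Z[h^b]\big/\mathbb Z[\langle f\rangle].$$

The class $t\in G(b)$ of $1_b$ satisfies $t\ne0$ and $ft=0$.

Let $Y=h^a\times K(G,1)$, where $K(G,1)$ is the objectwise nerve. Then $Y$ is projectively fibrant and $Y_0=\pi_0Y=h^a$. Apply the small object argument to $h^a\to Y$, using only the maps $h^c\times\partial\Delta^n\to h^c\times\Delta^n$ with $n\geq1$. This gives a free diagram $X$ and a map $X\to Y$ that is bijective on vertices and has the lifting property for these maps. It is therefore a trivial fibration.

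By (2), $X$ has a BFG-minimal deformation retract $M$, with basis $\Sigma$. Since $M\to Y$ is a weak equivalence, $M_0=h^a$.

Choose a loop $z\in M(b)_1$ at the vertex $g$ representing $t\in G(b)=\pi_1(M(b),g)$. Then $fz$ is a null-homotopic loop at $1_a$. Choose any $w\in\Sigma_0$. As an element of $h^a$ it is a morphism with source $a$, and $(wf)z$ is a null-homotopic loop at the vertex $w$.

Write $z=k\tau$ with $\tau\in\Sigma_1$. We have shown that $\tau\preceq s_0w$, so $\tau=s_0w$. Then $z$ is degenerate, which contradicts $t\neq0$. ∎

## 4. A general existence theorem

The transfinite argument in the next lemma is modelled on Enochs's construction of covers of modules [En]. See [PR, Theorem 2.7] for a version of that construction in locally presentable categories.

Let $E$ be a monoid. A *chain of length $\lambda$* in $E$ is a family $(f_{\beta\alpha})_{\alpha\le\beta<\lambda}$ with $f_{\alpha\alpha}=1$ and $f_{\gamma\beta}f_{\beta\alpha}=f_{\gamma\alpha}$.

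**Lemma 4.1.** *Suppose that, for every limit ordinal $\lambda>0$, every chain of length $\lambda$ in $E$ extends to a chain of length $\lambda+1$. Then $E$ contains an idempotent $e$ such that $eEe$ is a group with identity $e$.*

*Proof.* By transfinite recursion we can build chains of any length, choosing each $f_{\alpha+1,\alpha}$ freely. Fix an infinite cardinal $\kappa>|E|$.

First, there is $a\in E$ such that $Eba=Ea$ for all $b\in E$. Otherwise we could build a chain of length $\kappa$ with $Ef_{\alpha+1,0}\subsetneq Ef_{\alpha0}$ for all $\alpha$. The elements $f_{\alpha0}$ would then be pairwise distinct, which is impossible. For this $a$,

$$Ex=Ea\quad\text{for all }x\in Ea.\tag{5}$$

Next build a chain of length $\kappa+1$ with $f_{\alpha+1,\alpha}=a$ for all $\alpha<\kappa$. Then $f_{\beta\alpha}\in Ea$ whenever $\alpha<\beta$. Since $\kappa>|E|$, there are $\alpha<\beta<\kappa$ with $f_{\kappa\alpha}=f_{\kappa\beta}$. Call this element $u$, and put $e=f_{\beta\alpha}$. Then $ue=u$ and $u,e\in Ea$. By (5), $e=vu$ for some $v$. Hence

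$$e^2=vue=vu=e.$$

Finally, let $x\in eEe\subseteq Ea$. By (5), $e=yx$ for some $y$, and so $(eye)x=e$. Every element of the monoid $eEe$ thus has a left inverse, so $eEe$ is a group. ∎

**Theorem 4.2.** *Let $\mathcal M$ be a locally small, complete and cocomplete model category.*

* *(a) If two minimal fibrations over $B$ are connected by a zigzag of weak equivalences over $B$, they are isomorphic over $B$. Every weak equivalence between them over $B$ is an isomorphism.*
* *(b) Suppose that the cofibrant objects and the weak equivalences of $\mathcal M$ are closed under filtered colimits. Then every fibration $X\to B$ with $X$ cofibrant has a minimal fibrewise deformation retract.*

*Proof.* We work in the model category $\mathcal M/B$.

(a) Both objects are cofibrant and fibrant, so there are weak equivalences $u$ and $v$ between them in the two directions. For any such pair, $uv$ and $vu$ are isomorphisms by minimality. Hence $u$ and $v$ are isomorphisms.

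(b) Let $E$ be the monoid of weak equivalences $X\to X$ over $B$. We check the hypothesis of Lemma 4.1.

A chain of limit length $\lambda$ in $E$ is a functor $\lambda\to\mathcal M/B$. Let $Y$ be its colimit, with structure maps $j_\alpha:X\to Y$. By hypothesis $Y$ is cofibrant. Each $j_\alpha$ is a weak equivalence, being the filtered colimit of the $f_{\beta\alpha}$ for $\beta\ge\alpha$. Since $Y$ is cofibrant and $X$ is fibrant in $\mathcal M/B$, the inverse of $j_0$ in the homotopy category is represented by a weak equivalence $w:Y\to X$. Setting $f_{\lambda\alpha}=wj_\alpha$ extends the chain.

Let $e\in E$ be the idempotent given by Lemma 4.1. Split it as $e=ir$, with $i:M\to X$, $r:X\to M$ and $ri=1$. As a retract of $X$, the object $M$ is cofibrant and fibrant in $\mathcal M/B$. The arrow $i$ is a retract of the arrow $e$, using $(i,r)$ on sources and identities on targets. So $i$ is a weak equivalence, and hence so is $r$. They are mutually inverse in the homotopy category, so $ir$ is homotopic to $1_X$ over $B$.

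Let $f:M\to M$ be a weak equivalence over $B$. Then $ifr$ lies in $eEe$, and so has an inverse $y$ in this group. The equations $y\,ifr=e=ifr\,y$ show that $ryi$ is inverse to $f$. Thus $M\to B$ is minimal. ∎

**Proof of Theorem 3.** In the injective structure every object is cofibrant, and objectwise weak equivalences are closed under filtered colimits. So Theorem 4.2 gives a minimal fibrewise deformation retract $(M,i,r)$ of any injective fibration $p:X\to B$.

The split monomorphism $i$ is a trivial cofibration. Hence so is

$$X\times\partial\Delta^1\ \cup\ M\times\Delta^1\longrightarrow X\times\Delta^1.$$

Map the source to $X$ by $1$ and $ir$ on the two ends and by the constant homotopy on $M$. A lift against $p$, over the constant homotopy of $p$, shows that the deformation retract is strong.

For an arbitrary map $X\to B$, factor it as a weak equivalence followed by an injective fibration, and compose with the retraction onto a minimal retract. Uniqueness is Theorem 4.2(a). ∎

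Theorem 4.2 applies equally to every model structure on a Grothendieck topos whose cofibrations are the monomorphisms and whose weak equivalences are closed under filtered colimits. One example is Jardine's local model structure on simplicial presheaves over any small site [Ja]. The assumption on weak equivalences is not needed in the setting of [Ci], but it cannot be dropped in general.

**Example 4.3.** Let $G=\mathbb Z/p^\infty$. Give simplicial $G$-sets the model structure in which weak equivalences and fibrations are detected on the fixed points of all subgroups [DK]. Its cofibrations are the monomorphisms.

Let $M$ be fibrant, with $M^H$ contractible for all finite $H$ and $M^G$ empty. An example is given by $M_n=S^{n+1}$, where $S=\coprod_{H\text{ finite}}G/H$. There are vertices $x,y$ of $M$ such that the stabiliser of $y$ strictly contains that of $x$. Sending $x$ to $y$ and fixing the other orbits defines a non-injective equivariant self-map of $M_0$. It extends over the cells $G/H\times\Delta^n$ of $M$, because each such $H$ is finite and $M^H$ is a contractible Kan complex. Every self-map of $M$ is a weak equivalence. So no fibrant object of this homotopy type is minimal.

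## 5. Proof of Theorem 2

Throughout this section we use the projective model structure.

A projective $\mathcal C$-set is a coproduct of retracts of representables. Indeed, an idempotent endomorphism of $\coprod_k h^{c_k}$ maps each summand into a single summand, so it preserves every summand that meets its image. Retracts of representables are cyclic. It follows that every coproduct summand of a projective $\mathcal C$-set is projective.

The following criterion is known (see [Ga]); we include a proof.

**Lemma 5.1.** *A diagram $X$ is cofibrant if and only if each $X_n$ is a projective $\mathcal C$-set and*

$$fx=s_id_ifx\ \Longrightarrow\ x=s_id_ix\tag{6}$$

*for all $f$, $x$ and $i$. In that case $\operatorname{sk}_0X\to X$ is a cofibration.*

*Proof.* A simplex $x$ lies in the image of $s_i$ exactly when $x=s_id_ix$. So free diagrams satisfy both conditions, by Lemma 2.2, and both conditions pass to retracts.

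Conversely, (6) shows that the nondegenerate $n$-simplices form a subobject $X_n^{\rm nd}$ of $X_n$. It is complementary to the subobject of degenerate simplices, so it is projective. The inclusion $\operatorname{sk}_{n-1}X\to\operatorname{sk}_nX$ is a pushout of $X_n^{\rm nd}\times\partial\Delta^n\to X_n^{\rm nd}\times\Delta^n$. This map is a retract of a coproduct of generating cofibrations. ∎

The next lemma is essentially due to Fountain and Isbell [Fo, Is].

**Lemma 5.2.** *If $\mathcal C$ satisfies (A) and (D), then every filtered colimit $P$ of projective $\mathcal C$-sets is projective.*

*Proof.* The following two properties hold in free $\mathcal C$-sets and pass to retracts and filtered colimits. They therefore hold in $P$.

* (F1) If $fx=gy$, then $x$ and $y$ lie in a common cyclic subobject.
* (F2) If $fx=gx$, then $x=uz$ for some element $z$ and some morphism $u$ with $fu=gu$.

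By (A), $P$ is the union of its maximal cyclic subobjects. By (F1), they are pairwise disjoint. So it suffices to show that a maximal cyclic subobject $\langle x\rangle$, with $x\in P(c)$, is a retract of $h^c$.

By (D), among the endomorphisms $e$ of $c$ with $ex=x$ we can choose one for which $e\mathcal C$ is minimal. We claim that $fx=gx$ implies $fe=ge$.

Since $fex=gex$, (F2) gives $x=uz$ with $feu=geu$. By maximality of $\langle x\rangle$, we have $z=tx$ for some $t$. Then $eut$ fixes $x$ and $eut\,\mathcal C\subseteq e\mathcal C$. By the choice of $e$, we get $e=eutw$ for some $w$. Hence $fe=feutw=geutw=ge$, as claimed.

So $fx\mapsto fe$ is a well-defined map $\langle x\rangle\to h^c$. It is a section of the map $f\mapsto fx$. ∎

**Lemma 5.3.** *Let $L$ be as in (2), and suppose that $L$ is weakly equivalent to a minimal diagram $M$. Then $M_0\cong L$, and $L$ is a retract of a representable.*

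*Proof.* Each $M(c)$ is a Kan complex with contractible components, so $M\to\pi_0M\cong L$ is a trivial fibration. Put $P=M_0$, and let $\pi:P\to L$ be the induced surjection.

*Every endomorphism $\varphi$ of $P$ over $L$ is bijective.* Indeed, $P\to M$ is a cofibration by Lemma 5.1, so $\varphi$ extends to an endomorphism of $M$ over $L$. The extension is a weak equivalence, hence an isomorphism.

Write $P=\coprod P_k$, with each $P_k$ a retract of a representable. Suppose that $\pi P_k\subseteq\pi P_l$ with $k\ne l$. Projectivity gives a map $P_k\to P_l$ over $L$. Together with the identity on the other summands, it defines a non-surjective endomorphism of $P$ over $L$, which is impossible.

On the other hand, for any $k,k'$, the cyclic subobjects $\pi P_k$ and $\pi P_{k'}$ lie in a common $\langle a_i\rangle$, and hence in a common $\pi P_l$. So $k=l=k'$. As $L$ is nonempty, there is exactly one summand, and $P$ is a retract of a representable.

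In particular $\operatorname{Hom}(P,-)$ preserves colimits, so $\pi=\iota_n\alpha$ for some $\alpha:P\to h^{c_n}$. Suppose that $\pi x=\pi y$. After increasing $n$, we may assume that $\alpha x=\alpha y$. Choose $\beta:h^{c_n}\to P$ with $\pi\beta=\iota_n$. Then $\beta\alpha$ is an endomorphism over $L$, so it is bijective, and $x=y$. Thus $\pi$ is an isomorphism. ∎

**Proof of Theorem 2.**

(3)⇒(4). Condition (6) passes to filtered colimits, so this follows from Lemmas 5.1 and 5.2.

(4)⇒(1). This is Theorem 4.2(b).

(1)⇒(2). Apply (1), with $B=*$, to a cofibrant and fibrant replacement.

(2)⇒(3). By Lemma 5.3, every $L$ of the form (2) is a retract of a representable.

Let $\langle x_0\rangle\subseteq\langle x_1\rangle\subseteq\cdots$ be a chain in a $\mathcal C$-set, with $x_{i-1}=f_ix_i$. Its union is a quotient of the corresponding $L$, so it is cyclic. Hence the chain stabilises. This proves (A).

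A descending chain of principal sieves on $c_0$ has the form $f_1\mathcal C\supseteq f_1f_2\mathcal C\supseteq\cdots$ for some sequence (1). Since the corresponding $L$ is a retract of a representable, there are $m\geq1$ and $s:L\to h^{c_m}$ with $\iota_ms=1_L$. The elements $s(a_0)$ and $f_1\cdots f_m$ of $h^{c_m}$ both map to $a_0$. After increasing $m$, we may assume that they are equal. Then

$$f_1\cdots f_m=s(f_1\cdots f_{m+1}a_{m+1})=f_1\cdots f_{m+1}\,s(a_{m+1}).$$

So the chain is not strictly descending. This proves (D). ∎

**Corollary 5.4.** *The category $\mathcal C$ is artinian EI if and only if every projective fibration with free total diagram has a strong fibrewise deformation retract that is both BFG-minimal and minimal.*

*Proof.* If $\mathcal C$ is artinian EI, such retracts exist by the results of [BFG] recalled in the introduction.

Conversely, suppose that they exist. Then (R) holds by Theorem 1. Every $L$ of the form (2) is weakly equivalent to a free minimal diagram. By Lemma 5.3, $L$ is free and cyclic, so $L\cong h^d$ for some $d$. For all large $n$, the image of $\iota_n:h^{c_n}\to h^d$ contains $1_d$, so $\iota_n$ is a split epimorphism. By the Yoneda lemma and (R), it is an isomorphism. Hence $f_n$ is invertible for all large $n$. ∎

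## 6. Proof of Theorem 4

Throughout this section we use the injective model structure, and $\mathcal C$ is arbitrary. The main step is a criterion for minimality that can be tested one dimension at a time.

Let $V\to N$ be a fibration and $U\subseteq V$ a subdiagram. Restriction gives a Kan fibration $\operatorname{map}_N(V,V)\to\operatorname{map}_N(U,V)$ between Kan complexes of maps over $N$. In particular, homotopy over $N$ relative to $U$ is an equivalence relation on self-maps of $V$. We also have *homotopy extension*: a homotopy over $N$ starting at the inclusion of $U$ extends to a homotopy over $N$ starting at $1_V$.

**Lemma 6.1.** *Let $f:V\to V$ be a weak equivalence over $N$ whose restriction to $U$ is a monomorphism. Then there is $g:V\to V$ over $N$ such that $gf$ is homotopic to $1_V$ over $N$ relative to $U$.*

*Proof.* Consider the maps

$$\operatorname{map}_N(V,V)\xrightarrow{\ f^*\ }\operatorname{map}_N(V,V)\longrightarrow\operatorname{map}_N(U,V).$$

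The first is a weak equivalence. The second map and the composite are Kan fibrations, since both are restrictions along monomorphisms. By (S2), $f^*$ induces a weak equivalence between their fibres over the inclusion $U\to V$. So the vertex $1_V$ is connected, within its fibre, to a vertex of the form $gf$. ∎

Let $p:X\to B$ be a fibration, and let $\operatorname{ev}:X_n\times\Delta^n\to X$ be the evaluation map. Call an endomorphism $\varphi$ of the $\mathcal C$-set $X_n$ a *deformation* if $\operatorname{ev}$ and $\operatorname{ev}\circ(\varphi\times1)$ are homotopic over $B$ relative to $X_n\times\partial\Delta^n$. In other words, $x\simeq_p\varphi(x)$ by homotopies that are natural in $x$.

**Proposition 6.2.** *An injective fibration $p:X\to B$, over any diagram $B$, is minimal if and only if every deformation of every $X_n$ is a monomorphism.*

*Proof.* **Sufficiency.** Let $f:X\to X$ be a weak equivalence over $B$. We show by induction on $n$ that $f_n$ is a monomorphism.

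Suppose that this holds in degrees below $n$. Then $f$ preserves nondegeneracy in these degrees, since $f(x)=s_id_if(x)$ implies $x=s_id_ix$. By the Eilenberg–Zilber lemma, $f$ restricts to a monomorphism on $\operatorname{sk}_{n-1}X$.

Lemma 6.1 gives a map $g$ and a homotopy between $1$ and $gf$ over $B$ relative to $\operatorname{sk}_{n-1}X$. The evaluation map carries $X_n\times\partial\Delta^n$ into $\operatorname{sk}_{n-1}X$. So precomposing the homotopy with it shows that $g_nf_n$ is a deformation. Hence $g_nf_n$ is a monomorphism, and so is $f_n$.

Thus every self weak equivalence $f$ over $B$ is a trivial cofibration. Since $p$ is a fibration, $f$ has a retraction $r$ over $B$. This $r$ is again a self weak equivalence, hence a monomorphism. It is also a split epimorphism, so $r$ and $f$ are isomorphisms.

**Necessity.** Let $p$ be minimal and let $\varphi$ be a deformation of $X_n$. Consider the injective fibration

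$$V=X^{\Delta^n}\longrightarrow N=X^{\partial\Delta^n}\times_{B^{\partial\Delta^n}}B^{\Delta^n}.$$

We have $V_0=X_n$. Let $j:X_n\to V$ be the inclusion of the $0$-skeleton. By adjunction, $j$ and $j\varphi$ are homotopic over $N$. Homotopy extension gives a map $\Phi:V\to V$ over $N$ that is homotopic to the identity and satisfies $\Phi_0=\varphi$.

Let $U\subseteq X_n$ be the $\mathcal C$-set of degenerate $n$-simplices, regarded as a discrete subdiagram of $V$. By (S1), the composite $U\to V\to N$ is a monomorphism. Since $\Phi$ is a map over $N$, its restriction to $U$ is a monomorphism. Lemma 6.1 gives $\Psi:V\to V$ and a homotopy from $1$ to $\Psi\Phi$ over $N$ relative to $U$.

Restrict this homotopy to $X_n$ and take the adjoint. We obtain a homotopy over $B$ from $\operatorname{ev}$ to $\operatorname{ev}\circ(\Psi_0\varphi\times1)$ that is constant on

$$Q=X_n\times\partial\Delta^n\ \cup\ U\times\Delta^n.$$

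Now $\operatorname{sk}_nX$ is the pushout of $\operatorname{sk}_{n-1}X\leftarrow Q\to X_n\times\Delta^n$. So this homotopy, together with the constant homotopy on $\operatorname{sk}_{n-1}X$, defines a homotopy $\operatorname{sk}_nX\times\Delta^1\to X$ over $B$. It starts at the inclusion and ends at a map that equals $\Psi_0\varphi$ in degree $n$.

By homotopy extension there is $f:X\to X$ over $B$, homotopic to the identity, with $f_n=\Psi_0\varphi$. Since $p$ is minimal, $f$ is an isomorphism. Hence $\varphi$ is a monomorphism. ∎

**Proof of Theorem 4.**

**(a)** Let $p:X\to B$ be minimal, let $u:K\to B$ be a map of simplicial sets, and put $Y=K\times_BX$. Then $Y\to K$ is a fibration. Since $B$ and $K$ are constant, there are decompositions of $\mathcal C$-sets

$$X_n=\coprod_{b\in B_n}X_{n,b},\qquad Y_n=\coprod_{k\in K_n}X_{n,u(k)},$$

where $X_{n,b}=p^{-1}(b)$.

A deformation $\varphi$ of $Y_n$ lies over $K_n$, so it restricts to an endomorphism $\varphi_k$ of each summand. Fix $k$. Restrict the homotopy for $\varphi$ to the summand indexed by $k$, and compose it with $Y\to X$. Use the constant homotopy on the summands of $X_n$ other than $X_{n,u(k)}$. This shows that $\varphi_k$, extended by the identity, is a deformation of $X_n$.

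By Proposition 6.2, each $\varphi_k$ is a monomorphism, and hence so is $\varphi$. By Proposition 6.2 again, $Y\to K$ is minimal.

**(b)** Let $X\to B$ be a minimal fibration and $b:\Delta^n\to B$ a simplex. Let $M_v$ be the fibre of $b^*X$ over a vertex $v$ of $\Delta^n$. By (a), the diagram $M_v$ and the fibrations $b^*X\to\Delta^n$ and $\Delta^n\times M_v\to\Delta^n$ are minimal.

The inclusion $M_v\to b^*X$ is a weak equivalence by (S2). It extends along the trivial cofibration $\{v\}\times M_v\to\Delta^n\times M_v$ to a weak equivalence $\Delta^n\times M_v\to b^*X$ over $\Delta^n$. By Theorem 4.2(a), this is an isomorphism. The case $n=1$ shows that the fibres over adjacent vertices are isomorphic. Since $B$ is connected, $X\to B$ is a fibre bundle with minimal fibre.

Conversely, let $E\to B$ be a fibre bundle with minimal fibre $M$. Objectwise it is a bundle whose fibre is a Kan complex, so it is an objectwise Kan fibration. Theorem 3 gives a weak equivalence $w:E\to X$ over $B$ to a minimal fibration. For each simplex $b$, the map

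$$b^*w:\ \Delta^n\times M\cong b^*E\longrightarrow b^*X$$

is a weak equivalence by (S2). Its source and target are minimal fibrations over $\Delta^n$, by (a). So each $b^*w$ is an isomorphism. Hence $w$ is an isomorphism, and $E\to B$ is a minimal injective fibration.

**(c)** Clearly $\operatorname{aut}(M)\subseteq\operatorname{haut}(M)$. An $n$-simplex of $\operatorname{haut}(M)$ is an endomorphism of $\Delta^n\times M$ over $\Delta^n$ that is a weak equivalence over each vertex, hence a weak equivalence. By (a), it is an isomorphism.

**(d)** Let $X\to B$ be an objectwise Kan fibration with fibres weakly equivalent to $F$. Theorem 3 gives a weak equivalence over $B$ to a minimal fibration, which is a fibre bundle by (b). Its fibre is minimal, and is weakly equivalent to $F$ by (S2). So the fibre is isomorphic to $M$.

By (b), every bundle with fibre $M$ is a minimal fibration. By Theorem 4.2(a), two such bundles that are weakly equivalent over $B$ are isomorphic. Thus the weak equivalence classes in question correspond bijectively to isomorphism classes of bundles with fibre $M$.

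The classification of these bundles is the classical argument (compare [BGM] and [BFG, Theorem B]). Put $G=\operatorname{aut}(M)$. For a bundle $E$, let $\operatorname{Fr}(E)_n$ be the set of pairs $(b,\theta)$, where $b\in B_n$ and $\theta:\Delta^n\times M\to b^*E$ is an isomorphism over $\Delta^n$. Simplicial operators act by pullback. The group $G$ acts freely on $\operatorname{Fr}(E)$ with quotient $B$, so $\operatorname{Fr}(E)$ is a principal $G$-bundle. Evaluation gives an isomorphism $\operatorname{Fr}(E)\times_GM\cong E$.

Conversely, if $P$ is a principal $G$-bundle, each simplex of $P$ trivialises $P\times_GM$ over the corresponding simplex of $B$. This defines a map of principal bundles $P\to\operatorname{Fr}(P\times_GM)$, which is necessarily an isomorphism. So isomorphism classes of bundles with fibre $M$ correspond to isomorphism classes of principal $G$-bundles over $B$. These are classified by $[B,\overline WG]$ [Ma, §21]. ∎

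## References

* [BGM] M. G. Barratt, V. K. A. M. Gugenheim and J. C. Moore, *On semisimplicial fibre-bundles*, Amer. J. Math. 81 (1959), 639–657.
* [BC] M. Blomgren and W. Chachólski, *On the classification of fibrations*, Trans. Amer. Math. Soc. 367 (2015), 519–557.
* [BFG] C. Broto, R. Flores and C. Giraldo, *Minimality in diagrams of simplicial sets*, arXiv:1804.06354.
* [CGL] W. Chachólski, B. Giunti and C. Landi, *Invariants for tame parametrised chain complexes*, arXiv:2003.03969.
* [Ci] D.-C. Cisinski, *Univalent universes for elegant models of homotopy types*, arXiv:1406.0058.
* [DK] W. G. Dwyer and D. M. Kan, *Singular functors and realization functors*, Indag. Math. 46 (1984), 147–153.
* [En] E. E. Enochs, *Injective and flat covers, envelopes and resolvents*, Israel J. Math. 39 (1981), 189–209.
* [Fo] J. Fountain, *Perfect semigroups*, Proc. Edinburgh Math. Soc. 20 (1976), 87–93.
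* [Ga] R. Garner, answer to MathOverflow question 97690, on cofibrancy in the projective model structure on simplicial presheaves.
* [GJ] P. G. Goerss and J. F. Jardine, *Simplicial Homotopy Theory*, Birkhäuser, 1999.
* [Hi] P. S. Hirschhorn, *Model Categories and Their Localizations*, Amer. Math. Soc., 2003.
* [Is] J. R. Isbell, *Perfect monoids*, Semigroup Forum 2 (1971), 95–118; *Perfect categories*, Proc. Edinburgh Math. Soc. 20 (1976).
* [Ja] J. F. Jardine, *Simplicial presheaves*, J. Pure Appl. Algebra 47 (1987), 35–87.
* [Ma] J. P. May, *Simplicial Objects in Algebraic Topology*, Van Nostrand, 1967.
* [MN] I. Moerdijk and J. Nuiten, *Minimal fibrations of dendroidal sets*, arXiv:1509.01073.
* [PR] L. Positselski and J. Rosický, *Covers, envelopes, and cotorsion theories in locally presentable abelian categories and contramodule categories*, arXiv:1512.08119.
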